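\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=28mm]{geometry}
\usepackage[colorlinks,citecolor=blue]{hyperref}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem{thmA}{Theorem}
\renewcommand{\thethmA}{\Alph{thmA}}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}
\newcommand{\D}{\mathcal D}
\newcommand{\G}{\mathcal G}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fb}{\mathfrak b}
\newcommand{\one}{\mathsf 1}
\newcommand{\dd}{\,{\rm d}}
\newcommand{\av}[1]{\left\langle #1\right\rangle}

\title[Optimal multi-parameter Hoeffding inequalities]{The optimal constant in multi-parameter Chernoff--Hoeffding and Chang--Wilson--Wolff inequalities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We find the optimal constant in the multi-parameter Hoeffding inequality for sums of dyadic atomic functions. Suppose that an $n$-parameter sum $F$ has square function at most $1$, and that its one-parameter sections have Gaussian tails with constants $\gamma_1,\dots,\gamma_n$. Then $\exp(c|F|^{2/n})$ has a uniformly bounded average for every $c<(n!\,\gamma_1\cdots\gamma_n)^{1/n}$, and this threshold cannot be raised. No cancellation is needed. This sharpens the main theorem of Li, Pipher and Wu, under a weaker hypothesis.

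For dyadic martingales on $[0,1]^n$ the critical constant is $\frac12(n!)^{1/n}$, rather than the value $n/2$ given by tensor products. In particular, Pipher's bi-parameter inequality (1986) holds if and only if $c<1/\sqrt2$. The extremal sums are built from Reed--Solomon codes.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and Statement of Main Results}

\subsection{Background and aim}

A concentration inequality gives both the shape of a tail and a constant in its exponent. Let $r_k$ be the Rademacher functions and $\sum a_k^2\le1$. The Chernoff--Hoeffding bound \cite{Hoe} for the upper tail of $\sum a_kr_k$ is $e^{-\lambda^2/2}$, and the constant $1/2$ is exact by the central limit theorem. The same constant governs every dyadic martingale $F$ with mean zero and square function $S(F)\le1$. This follows from Rubin's inequality, which appears in the work of Chang, Wilson and Wolff \cite{CWW}:
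\begin{equation}\label{rubin}
\int_0^1\exp\Big(\alpha F-\frac{\alpha^2}2S^2(F)\Big)\dd x\le1 .
\end{equation}
Ivanisvili and Treil \cite{IT} extended \eqref{rubin} to homogeneous filtrations. Finer information on the dyadic tail is in \cite{NVV}.

With $n$ parameters, the corresponding estimate on a dyadic rectangle $Q$ is
\begin{equation}\label{main}
\frac1{\mu(Q)}\int_Q\exp\bigg(c\,\Big(\frac{|F|}{\|S(F)\|_\infty}\Big)^{2/n}\bigg)\dd\mu\le C .
\end{equation}
Pipher \cite{Pi} proved it for double dyadic martingales on $[0,1]^2$; see also \cite{FP}. Li, Pipher and Wu \cite[Theorem B and Section 4]{LPW} proved it on products of spaces of homogeneous type, for almost orthogonal atoms that need not have mean zero. A version for flag square functions has followed \cite{HLWW}. In these results the power $2/n$ is sharp, while $c$ is an unspecified positive constant. This leaves a \textbf{question}:

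\smallskip
\textbf{What is the best constant $c$ in \eqref{main}, and is it determined by the one-parameter constants?}
\smallskip

On $[0,1]^n$, products of $n$ Rademacher sums suggest the answer $n/2$. This is already wrong for $n=2$. Put $\zeta_k=r_k(x_1)r_{N+1-k}(x_2)$ and
\begin{equation}\label{chi}
F_N=\sum_{1\le i<k\le N}\zeta_i\zeta_k=\sum_{i<k}\big[r_i(x_1)r_{N+1-k}(x_2)\big]\,r_k(x_1)\,r_{N+1-i}(x_2).
\end{equation}
The bracket depends only on earlier digits in both variables. Hence the summands are the double martingale differences of $F_N$, and $S^2(F_N)\equiv\binom N2$. The $\zeta_k$ are independent signs and $2F_N=(\sum\zeta_k)^2-N$. So $F_N/S(F_N)$ tends in law to $(g^2-1)/\sqrt2$, where $g$ is a standard Gaussian, and \eqref{main} fails for $c\ge1/\sqrt2$.

\textbf{Our aim is to answer this question for every $n$, with or without cancellation.} The best constant is $(n!)^{1/n}$ times the geometric mean of the one-parameter constants.

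\subsection{Statement of main results}

For $1\le j\le n$, let $Q_j$ be a dyadic cube in a space of homogeneous type $(X_j,\rho_j,\mu_j)$; see \cite{HK}. We write $\D(P)$ for the tree of dyadic subcubes of $P$, including $P$, and $Ch(P)$ for its children. We use only one geometric fact: for some $\theta\in(0,1/2]$,
\begin{equation}\label{theta}
\mu_j(P')\ge\theta\,\mu_j(P)\qquad\text{whenever }P'\in Ch(P).
\end{equation}
Let $Q=Q_1\times\dots\times Q_n$ carry the product measure $\mu$. An \emph{atomic family} consists of real functions $\fa_{P_1\times\dots\times P_n}$, $P_j\in\D(Q_j)$, of which finitely many are nonzero, such that
\begin{itemize}
\item[\textbf{(P1)}] $\fa_{P_1\times\dots\times P_n}$ vanishes outside $P_1\times\dots\times P_n$;
\item[\textbf{(P2)}] it is constant on every product of children of $P_1,\dots,P_n$.
\end{itemize}
Set $F=\sum\fa_R$ and $S(F)=(\sum\fa_R^2)^{1/2}$. The same sums over a subcollection $\G$ are denoted by $F_\G$ and $S_\G$.

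Let $\gamma>0$ and $A\ge1$. A one-parameter family satisfies $\mathsf G(\gamma,A)$ if
\begin{equation}\label{G}
\mu\{x\in R:\ |F_\G|>\lambda,\ S_\G\le s\}\le A\,e^{-\gamma\lambda^2/s^2}\mu(R)
\end{equation}
for every cube $R$, every $\G\subseteq\D(R)$ and all $\lambda,s>0$. Our first theorem says which families have this property.

\begin{thmA}\label{A}
Let $n=1$. Suppose that for some $K\ge1$ an atomic family satisfies
\begin{itemize}
\item[\textbf{(P3$'$)}] $\mu\{x\in R:|F_\G|>K\|S_\G\|_\infty\}\le\frac12\mu(R)$ for all cubes $R$ and all $\G\subseteq\D(R)$.
\end{itemize}
Put $\gamma=\min\{\theta/8,(48K)^{-2}\}$. Then for all such $R,\G$ and all $\alpha>0$,
\begin{equation}\label{selfn}
\int_R\exp\Big(\alpha|F_\G|-\frac{\alpha^2}{4\gamma}S_\G^2\Big)\dd\mu\le2\mu(R),
\end{equation}
and so $\mathsf G(\gamma,2)$ holds. Conversely, any condition $\mathsf G(\gamma,A)$ implies \textbf{(P3$'$)} for some $K$.
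\end{thmA}

For general $n$, put
\[
\fb_{P_1\dots P_j}=\sum_{P_{j+1},\dots,P_n}\fa_{P_1\times\dots\times P_n},\qquad \fb_\emptyset=F.
\]
A \emph{$j$-section} is the one-parameter family $\{\fb_{P_1\dots P_j}\}_{P_j\in\D(Q_j)}$ of functions of $x_j$ obtained by fixing $P_1,\dots,P_{j-1}$ and all $x_i$ with $i\ne j$. Our main result is the following.

\begin{thmA}\label{B}
Suppose that, for each $j$, all $j$-sections of an atomic family satisfy $\mathsf G(\gamma_j,A)$. Put
\[
c_*=(n!\,\gamma_1\cdots\gamma_n)^{1/n}.
\]
There is $C=C(n,A,\theta)$ such that, for every measurable $\Omega$ with $\{S(F)>0\}\subseteq\Omega\subseteq Q$ and every $u\ge2$,
\begin{equation}\label{tail}
\mu\bigg\{c_*\Big(\frac{|F|}{\|S(F)\|_\infty}\Big)^{2/n}>u\bigg\}\le\exp\big(-u+C\sqrt{u\log u}\,\big)\,\mu(\Omega).
\end{equation}
In particular, \eqref{main} holds for every $c<c_*$, with a bound depending only on $n,A,\theta$ and $c/c_*$.
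\end{thmA}

We turn to optimality. The \emph{critical constant} of a class of families is the supremum of those $c$ for which \eqref{main} holds uniformly over the class. Atoms with mean zero in each variable are called \emph{martingale differences}. For them one also considers the larger square function $\widetilde S(F)=(\sum\|\fa_R\|_\infty^2\one_R)^{1/2}$, as in \cite{CWW}. Let $\Gamma_d$ be the largest $\gamma$ such that
\begin{equation}\label{Gamma}
2^{-d}\sum_{i=1}^{2^d}\exp\Big(t_i-\frac{t_i^2}{4\gamma}\Big)\le1\qquad\text{whenever }\sum_it_i=0 .
\end{equation}
We have $\Gamma_1=1/2$ and $2^{-d}\le\Gamma_d\le-\log(1-2^{-d})$; see Section \ref{s2}.

\begin{thmA}\label{C}
Let $Q_j=[0,1)^{d_j}$, with Lebesgue measure and the usual dyadic cubes.
\begin{itemize}
\item[(a)] The critical constant for martingale differences is $(n!\,\Gamma_{d_1}\cdots\Gamma_{d_n})^{1/n}$. On $[0,1)^n$ it equals $\frac12(n!)^{1/n}$.
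\item[(b)] If $S$ is replaced by $\widetilde S$, the critical constant for martingale differences is $\frac12(n!)^{1/n}$ in all dimensions. Every smaller $c$ is admissible for $\widetilde S$ on any product of spaces of homogeneous type.
\item[(c)] For double dyadic martingales on $[0,1)^2$, \eqref{main} holds if and only if $c<1/\sqrt2$.
\item[(d)] Let $d_j=1$ and $\gamma_j^\circ=(\log2)/\kappa_j$, where the $\kappa_j$ are positive integers. For each $c>(n!\,\gamma_1^\circ\cdots\gamma_n^\circ)^{1/n}$, \eqref{main} fails along a sequence of families of nonnegative atoms with the following property: for any $\gamma_j<\gamma_j^\circ$, their $j$-sections satisfy $\mathsf G(\gamma_j,A)$ with a common $A$.
\end{itemize}
\end{thmA}

\begin{remark}\label{compare}
In our language, the multi-parameter hypothesis of \cite{LPW} reads:
\begin{itemize}
\item[\textsf{(P3)}] every section $\{f_P\}$ of every subfamily of $\{\fa_R\}$ satisfies $\|\sum f_P\|_2^2\le C_2^2\sum\|f_P\|_2^2$.
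\end{itemize}
By Chebyshev's inequality, the sections then satisfy \textbf{(P3$'$)} with $K=\sqrt2\,C_2$. Thus Theorems \ref{A} and \ref{B} contain \cite[Theorem B]{LPW} and its $n$-parameter form. They need only a median bound, and only for sections of the full family. Also, \eqref{selfn} implies the estimate $\int e^{\alpha|F|}\le c_1\int e^{c_2\alpha^2S^2(F)}$ of \cite[Theorem A]{LPW}, by the Cauchy--Schwarz inequality.
\end{remark}

\begin{remark}
We iterate over the partial sums $\fb_{P_1\dots P_j}$, as in \cite{Pi,LPW}, and use $A_1$ weights, as in \cite{FP,Wi}. The new point is that the weight changes during the iteration. At each step it is averaged in one variable, and a function of its logarithm is integrated once. These $n$ integrations produce the factor $n!$.
\end{remark}

\subsection{Applications}

\noindent\textbf{Application I:} The order of the best constant under \textsf{(P3)}.

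\begin{proposition}\label{order}
Under \textsf{(P3)} with $C_2\ge1$, \eqref{main} holds whenever
\[
c<(n!)^{1/n}\min\{\theta/8,\ (4608\,C_2^2)^{-1}\}.
\]
If every $Q_j$ is $[0,1)^d$, so that $\theta=2^{-d}$, the critical constant of this class is comparable to $n\min\{\theta,C_2^{-2}\}$, with absolute constants.
\end{proposition}

\noindent\textbf{Application II:} The $L^p$ estimate of \cite{LPW} under the weaker hypothesis.

\begin{proposition}\label{Lp}
Under the assumptions of Theorem \ref{B}, for $2\le p<\infty$,
\[
\|F\|_p\le C(n,A,\theta)\,(\gamma_1\cdots\gamma_n)^{-1/2}\,p^{n/2}\,\|S(F)\|_p .
\]
\end{proposition}

\begin{remark}
We do not decide whether \eqref{main} holds at $c=\frac12(n!)^{1/n}$ for dyadic martingales with $n\ge3$. For the class \textsf{(P3)} we obtain the order of the critical constant as a function of $C_2$, but not an exact formula in $C_2$.
\end{remark}

\subsection{Outline}
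Section \ref{s2} fixes notation. Theorems \ref{A}, \ref{B} and \ref{C} are proved in Sections \ref{s3}, \ref{s4} and \ref{s5}, and the applications in Section \ref{s6}. The appendix shows that a hypothesis on sections cannot be replaced by almost orthogonality in $L^2(Q)$.

\section{Notation and Preliminaries}\label{s2}

\subsection{Averages and maximal functions}
Cubes are regarded as vertices of a tree, so a cube is distinguished from an only child. We fix a last generation, strictly below all cubes that index nonzero atoms, and discard the later ones. All weights are positive and constant on products of cubes of the last generation.

We write $\av w_P$ for the average of $w$ over $P$, and set
\[
Mw(x)=\max_{P\ni x}\av w_P,\qquad w_P^+=\sum_{P'\in Ch(P)}\av w_{P'}\one_{P'} .
\]
On $Q$, let $M_j$ be $M$ acting in $x_j$, and let $\mathcal M=M_1+\dots+M_n$. By Doob's inequality, the norm of $\mathcal M$ is at most $nr'$ on $L^r$, $1<r<\infty$, and at most $n$ on $L^\infty$.

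We will use the dual form of the dyadic Carleson embedding theorem. If a collection $\mathcal S$ satisfies $\sum_{P\in\mathcal S\cap\D(R)}\mu(P)\le\Lambda\mu(R)$ for all cubes $R$, then for all real $\lambda_P$,
\begin{equation}\label{carleson}
\Big\|\sum_{P\in\mathcal S}\lambda_P\one_P\Big\|_2^2\le4\Lambda\sum_{P\in\mathcal S}\lambda_P^2\,\mu(P).
\end{equation}

\subsection{Exponential supermartingales}
Let $\{\phi_P\}$ be a one-parameter atomic family and $\G\subseteq\D(R)$. Integrating one generation at a time, starting from the last, gives
\begin{equation}\label{super}
\big\langle e^{\phi_P}\big\rangle_P\le1\ \text{ for all }P\in\G\quad\Longrightarrow\quad\Big\langle\exp\sum_{P\in\G}\phi_P\Big\rangle_R\le1 .
\end{equation}
Take $\phi_P=\pm\alpha\fa_P-\alpha^2\fa_P^2/(4\gamma)$ with $\alpha=2\gamma\lambda/s^2$ and apply Markov's inequality. This shows that martingale differences on $[0,1)^d$ satisfy $\mathsf G(\Gamma_d,2)$.

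The equality $\Gamma_1=1/2$ follows from $\cosh t\le e^{t^2/2}$, which is sharp to second order at $0$. The bound $\Gamma_d\ge2^{-d}$ is \cite[Theorem 2.1]{IT} for a single difference. Taking $t_i=2\gamma$ for $i<2^d$ in \eqref{Gamma} gives $(1-2^{-d})e^{\Gamma_d}\le1$.

\section{One-parameter self-normalized inequalities: proof of Theorem \ref{A}}\label{s3}

We follow \cite{LPW} in separating small and large atoms. Step I is the John--Str\"omberg argument \cite{Str}. Put
\[
\eta=(12K)^{-1},\qquad \Lambda=\max\{2\eta^{-2},\theta^{-1}\}=(8\gamma)^{-1}.
\]
Let $\G\subseteq\D(R)$. Note that a sum of atoms indexed by strict ancestors of a cube $U$ is constant on $U$, and so is the sum of their squares.

\smallskip
\noindent\textbf{Step I.} We claim that if $\|S_\G\|_\infty\le s$, then
\begin{equation}\label{JN}
\mu\{|F_\G|>2mKs\}\le2^{-m}\mu(R),\qquad m=0,1,2,\dots.
\end{equation}
Let $U$ run over the maximal subcubes of $R$ on which $|\sum_{P\in\G,\,P\supsetneq U}\fa_P|>Ks$. Let $\G'$ consist of the cubes of $\G$ that lie in no $U$. On each $U$ we have $Ks<|F_{\G'}|\le Ks+s\le2Ks$. Hence $\sum\mu(U)\le\mu(R)/2$, by \textbf{(P3$'$)} for $\G'$. Outside these cubes $|F_\G|\le Ks$, and on $U$ we have $F_\G=F_{\G'}+F_{\G\cap\D(U)}$. Now \eqref{JN} follows by induction on $m$. In particular,
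\begin{equation}\label{base}
\|S_\G\|_\infty\le\frac1{8K}\quad\Longrightarrow\quad\big\langle e^{|F_\G|}\big\rangle_R\le\sum_{m\ge0}2^{-m}e^{(m+1)/4}<4 .
\end{equation}

\noindent\textbf{Step II.} Call $P$ small if $\|\fa_P\|_\infty\le\eta$. Let $Z<\infty$ be the maximum of $\langle\exp(|F_\G|-\Lambda S_\G^2)\rangle_R$ over all $R$ and all collections $\G\subseteq\D(R)$ of small cubes. Take a maximizing pair. This time let $U$ run over the maximal cubes on which $\sum_{P\in\G,\,P\supsetneq U}\fa_P^2>\eta^2$, and define $\G'$ as before.

Then $\|S_{\G'}\|_\infty\le\sqrt2\,\eta\le1/(8K)$. On each $U$, the functions $F_{\G'}$ and $S_{\G'}$ are constant and $\Lambda S_{\G'}^2\ge2$. The definition of $Z$, applied on each $U$, and \eqref{base} give
\[
Z\le\max\{1,e^{-2}Z\}\,\big\langle e^{|F_{\G'}|}\big\rangle_R\le4\max\{1,e^{-2}Z\}.
\]
Since $4e^{-2}<1$, we get $Z\le4$.

\smallskip
\noindent\textbf{Step III.} If $P$ is not small, then $|\fa_P|>\eta$ on some child. We have $t-\Lambda t^2\le\theta/4$ for all $t$, and $t-\Lambda t^2\le-1$ for $t>\eta$. So \eqref{theta} gives
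\[
\big\langle e^{|\fa_P|-\Lambda\fa_P^2}\big\rangle_P\le(1-\theta)e^{\theta/4}+\theta/e\le1-\theta/2+\theta/e\le1 .
\]
By \eqref{super}, $\langle\exp(|F_\G|-\Lambda S_\G^2)\rangle_R\le1$ if $\G$ has no small cubes.

For general $\G$, Steps II and III and the Cauchy--Schwarz inequality give
\[
\Big\langle\exp\Big(\frac12|F_\G|-\frac\Lambda2S_\G^2\Big)\Big\rangle_R\le2.
\]
The atoms $2\alpha\fa_P$ also satisfy \textbf{(P3$'$)}, and for them this is \eqref{selfn}. Markov's inequality with $\alpha=2\gamma\lambda/s^2$ yields $\mathsf G(\gamma,2)$. For the converse, take any $K\ge1$ with $Ae^{-\gamma K^2}\le1/2$. \qed

\section{Multi-parameter inequalities with the optimal constant: proof of Theorem \ref{B}}\label{s4}

The first two lemmas concern one parameter. For later use with $\widetilde S$, we state them for \emph{majorized families}. These are pairs $(f_P,s_P)$ of functions satisfying \textbf{(P1)} and \textbf{(P2)}, where $f_P$ takes values in a normed space and $s_P\ge|f_P|$. We put $F_\G=\sum_\G f_P$ and $S_\G^2=\sum_\G s_P^2$, and define $\mathsf G(\gamma,A)$ by \eqref{G}. For Theorem \ref{B} itself, $f_P$ is real and $s_P=|f_P|$.

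We start with an estimate of good-$\lambda$ type that preserves the constant $\gamma$.

\begin{lemma}\label{L1}
There is an absolute constant $C_0\ge e$ such that, under $\mathsf G(\gamma,A)$, for every $\G$, $0<\varepsilon\le1$ and $t\ge1$,
\[
\int\Big(|F_\G|^2-\frac{(1+\varepsilon)t}\gamma S_\G^2\Big)_+\dd\mu\le\frac{C_0A}{\gamma\theta\varepsilon^3}\,e^{-t}\int S_\G^2\dd\mu .
\]
\end{lemma}

\begin{proof}
Let $\tau=(1+\varepsilon)t/\gamma$ and $\eta=\varepsilon/8$. Then $(1-\eta)^2(1+\varepsilon)\ge1+\varepsilon/2$. The left-hand side equals
\begin{equation}\label{layer}
\int_0^\infty2\lambda\,\mu\{|F_\G|>\lambda,\ S_\G<\lambda/\sqrt\tau\}\dd\lambda .
\end{equation}
For $P\in\G$, let $\sigma_P$ be the maximum over $P$ of $(\sum_{P'\in\G,\,P'\supseteq P}s_{P'}^2)^{1/2}$. We may discard the cubes with $\sigma_P=0$. Fix $\lambda$, put $u_k=\eta4^{-k}\lambda/\sqrt\tau$, and split $\G$ into
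\[
\G_0=\{P:\sigma_P>u_1\},\qquad\G_k=\{P:u_{k+1}<\sigma_P\le u_k\}\quad(k\ge1).
\]
For $k\ge1$ we have $S_{\G_k}\le u_k$ everywhere: consider the smallest cube of $\G_k$ containing a given point. For $k\ge0$, every cube of $\G_k$ has a child on which $S_\G>u_{k+1}$. So the maximal cubes of $\G_k$ have total measure at most $\theta^{-1}\mu\{S_\G>u_{k+1}\}$.

If $|F_\G|>\lambda$, then either $|F_{\G_0}|>(1-\eta)\lambda$, or $|F_{\G_k}|>\eta2^{-k}\lambda$ for some $k\ge1$. Apply \eqref{G} on the maximal cubes of each $\G_k$. The measure in \eqref{layer} is then at most
\[
\frac A\theta\Big(e^{-(1+\varepsilon/2)t}\mu\{S_\G>u_1\}+\sum_{k\ge1}e^{-4^kt}\mu\{S_\G>u_{k+1}\}\Big).
\]
Integrating in $\lambda$, we bound \eqref{layer} by
\[
\frac{16A\tau}{\theta\eta^2}\Big(e^{-(1+\varepsilon/2)t}+\sum_{k\ge1}16^ke^{-4^kt}\Big)\int S_\G^2\dd\mu .
\]
Finally, $\tau\le2t/\gamma$, $te^{-\varepsilon t/2}\le2/\varepsilon$, and $t\sum_{k\ge1}16^ke^{-4^kt}\le Ce^{-t}$ for $t\ge1$.
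\end{proof}

For $0<\varepsilon\le1$ and $B\ge1$, define
\begin{equation}\label{L}
L=\frac1\varepsilon\log\frac{C_0AB}{\theta^2\varepsilon^3}.
\end{equation}
Note that $\varepsilon L\ge1$ and $L\ge\log(B/\theta)$. The next lemma is the step that we iterate.

\begin{lemma}\label{L2}
Assume $\mathsf G(\gamma,A)$, and let $w\ge1$ satisfy $Mw\le Bw$. Let $\varphi$ be positive and nondecreasing on $[0,\infty)$, and $\Phi(t)=\int_0^t\varphi$. Then
\[
\int\Big|\sum_Pf_P\Big|^2\frac{w}{\Phi(\log w+3L)}\dd\mu\le\frac{(1+\varepsilon)^3}\gamma\sum_P\int_Ps_P^2\,\frac{w_P^+}{\varphi(\log w_P^+)}\dd\mu .
\]
\end{lemma}

\begin{proof}
Partition the cubes into the classes
\[
\G_i=\Big\{P:\ e^{iL}\le\max_{P'\supseteq P}\av w_{P'}<e^{(i+1)L}\Big\},\qquad i\ge0,
\]
and write $F_i=F_{\G_i}$, $S_i=S_{\G_i}$. On each $P\in\G_i$,
\begin{equation}\label{sizes}
w\ge B^{-1}e^{iL}\qquad\text{and}\qquad w_P^+\le\theta^{-1}e^{(i+1)L}.
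\end{equation}

\noindent\emph{Step I: one class.} Let $\G_i\ne\emptyset$, and let $U$ run over the maximal cubes with $\av w_U\ge e^{(i+1)L}$. The top cube is not among them, so $\av w_U\le\theta^{-1}e^{(i+1)L}$. A cube of $\G_i$ that meets $U$ is a strict ancestor of $U$. Hence $F_i$ and $S_i$ are constant on $U$. Outside the cubes $U$ we have $w<e^{(i+1)L}$.

Take $t=(1+\varepsilon)L$ and $\tau=(1+\varepsilon)t/\gamma$. By Lemma \ref{L1}, \eqref{sizes} and \eqref{L},
\begin{align*}
\int(|F_i|^2-\tau S_i^2)_+\,w\dd\mu
&\le\frac{e^{(i+1)L}}\theta\int(|F_i|^2-\tau S_i^2)_+\dd\mu\\
&\le\frac{C_0AB}{\gamma\theta^2\varepsilon^3}\,e^{L-t}\int S_i^2w\dd\mu=\frac1\gamma\int S_i^2w\dd\mu .
\end{align*}
Since $1\le\varepsilon L$, we have $\tau+1/\gamma\le(1+\varepsilon)^3L/\gamma$. Using \textbf{(P2)}, we conclude that
\begin{equation}\label{block}
\int|F_i|^2w\dd\mu\le\frac{(1+\varepsilon)^3L}\gamma\sum_{P\in\G_i}\int_Ps_P^2\,w_P^+\dd\mu .
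\end{equation}

\noindent\emph{Step II: summation.} Put $\omega_i=L\,\varphi\big((i+1)L+\log(1/\theta)\big)$. If $F_i(x)\neq0$, then $iL\le\log(Bw(x))$ by \eqref{sizes}. As $\varphi$ is nondecreasing, the sum of $\omega_i$ over these $i$ is at most
\[
\Phi\big(\log w(x)+\log(B/\theta)+2L\big)\le\Phi(\log w(x)+3L).
\]
The Cauchy--Schwarz inequality therefore gives
\[
\frac{|\sum_iF_i|^2}{\Phi(\log w+3L)}\le\sum_i\frac{|F_i|^2}{\omega_i}.
\]
Integrate against $w$ and apply \eqref{block}. By \eqref{sizes}, $\omega_i\ge L\varphi(\log w_P^+)$ on each $P\in\G_i$, and the lemma follows.
\end{proof}

We now return to $n$ parameters.

\begin{proposition}\label{weighted}
Under the assumptions of Theorem \ref{B}, let $w\ge1$ satisfy $M_jw\le Bw$ for all $j$. Then
\begin{equation}\label{W}
\int_Q\frac{F^2\,w}{(\log w+3nL)^n}\dd\mu\le\frac{(1+\varepsilon)^{3n}}{n!\,\gamma_1\cdots\gamma_n}\int_QS^2(F)\,w\dd\mu .
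\end{equation}
For martingale differences, \eqref{W} also holds with $\widetilde S$ in place of $S$, with $\gamma_j=1/2$ and $A=2\theta^{-n}$.
\end{proposition}

\begin{proof}
Let $\varphi_0=1$ and $\varphi_k(t)=(t+3kL)^k/k!$, so that $\int_0^{t+3L}\varphi_{k-1}\le\varphi_k(t)$. For $x_1\in P_1,\dots,x_j\in P_j$, let $w_{P_1\dots P_j}(x)$ be the average of $w$ in the first $j$ variables over the children of $P_1,\dots,P_j$ containing $x_1,\dots,x_j$. Let $w_\emptyset=w$. Integrating over the set of these $x$, put
\[
T_j=\sum_{P_1,\dots,P_j}\int\fb_{P_1\dots P_j}^2\,\frac{w_{P_1\dots P_j}}{\varphi_{n-j}(\log w_{P_1\dots P_j})}\dd\mu,\qquad0\le j\le n .
\]
Fix $P_1,\dots,P_{j-1}$ and all variables except $x_j$. The weight $v=w_{P_1\dots P_{j-1}}$ is an average of $w$ in other variables. Hence $v\ge1$, and $M_jv\le Bv$ by sublinearity. Moreover $v_{P_j}^+=w_{P_1\dots P_j}$. Apply Lemma \ref{L2} to the $j$-section, with the weight $v$ and $\varphi=\varphi_{n-j}$. Integrating and summing over what was fixed gives
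\begin{equation}\label{step}
T_{j-1}\le(1+\varepsilon)^3\gamma_j^{-1}\,T_j .
\end{equation}
Now $T_0$ is $n!$ times the left-hand side of \eqref{W}, and $T_n=\int S^2(F)w\dd\mu$ by \textbf{(P2)}. This proves \eqref{W}.

For the last assertion, replace $\fb_{P_1\dots P_j}$ in $T_j$ by
\[
\widetilde\fb_{P_1\dots P_j}(x)=\one_{P_1\times\dots\times P_j}(x_1,\dots,x_j)\max_{y_1,\dots,y_j}|\fb_{P_1\dots P_j}(y_1,\dots,y_j,x_{j+1},\dots,x_n)| .
\]
At step $j$, let $f_{P_j}(x_j)$ be the vector of values of $\fb_{P_1\dots P_j}(\,\cdot\,,x_j,\dots,x_n)$ on the children of $P_1\times\dots\times P_{j-1}$, with the maximum norm. Let $s_{P_j}=\widetilde\fb_{P_1\dots P_j}$. Then $|\sum_{P_j}f_{P_j}|=\widetilde\fb_{P_1\dots P_{j-1}}$.

Each coordinate $f$ of $f_{P_j}$ has mean zero and is bounded by $s_{P_j}$, which is constant on $P_j$. Hoeffding's lemma \cite{Hoe} gives $\langle\exp(\alpha f-\alpha^2s_{P_j}^2/2)\rangle_{P_j}\le1$ for all real $\alpha$. There are at most $\theta^{-n}$ coordinates. By \eqref{super}, Markov's inequality and a union bound, this majorized family satisfies $\mathsf G(1/2,2\theta^{-n})$. So \eqref{step} holds again, and now $T_n=\int\widetilde S^2(F)w\dd\mu$.
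\end{proof}

\noindent\textbf{Proof of Theorem \ref{B}:}
Normalize $\|S(F)\|_\infty=1$. Let $\lambda=(u/c_*)^{n/2}$ and $E=\{|F|>\lambda\}\subseteq\Omega$. We may assume $\mu(E)>0$. Put
\[
H=\log\frac{\mu(\Omega)}{\mu(E)},\qquad h=H+2,\qquad\varepsilon=\frac12\sqrt{\frac{\log h}h},\qquad B=\frac{nh}\varepsilon .
\]
Following the Rubio de Francia construction, define
\[
v=\sum_{k\ge1}B^{-k}\mathcal M^k\one_E,\qquad w=1+\varepsilon^{-1}e^H(\one_E+v).
\]
Then $v\le1$ and $\mathcal M(\one_E+v)\le Bv$. Hence $M_jw\le Bw$ and $1\le w\le3\varepsilon^{-1}e^H$. The norm of $\mathcal M$ on $L^{h/(h-1)}$ is at most $\varepsilon B$, and $\varepsilon\le1/2$. So H\"older's inequality gives
\[
\int_\Omega v\dd\mu\le2\varepsilon\,\mu(E)^{1-1/h}\mu(\Omega)^{1/h}\le2e\varepsilon\,\mu(E).
\]
Consequently,
\[
\int_Ew\dd\mu\ge\frac{\mu(\Omega)}\varepsilon,\qquad\int_QS^2(F)w\dd\mu\le\int_\Omega w\dd\mu\le(1+7\varepsilon)\frac{\mu(\Omega)}\varepsilon .
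\]
Inserting these bounds in \eqref{W}, we find
\[
u^n=c_*^n\lambda^2\le(1+\varepsilon)^{3n}(1+7\varepsilon)\big(H+\log(3/\varepsilon)+3nL\big)^n .
\]
Each of $\varepsilon H$, $\log(3/\varepsilon)$ and $L$ is at most $C\sqrt{h\log h}$, with $C=C(n,A,\theta)$. Thus $u\le H+C\sqrt{h\log h}$. Either $H\ge u$, or $h\le2u$ and so $H\ge u-C\sqrt{u\log u}$. This is \eqref{tail}. Integrating it with $\Omega=Q$ gives \eqref{main} for $c<c_*$. \qed

\section{Extremal sums from Reed--Solomon codes: proof of Theorem \ref{C}}\label{s5}

Theorem \ref{B} and Section \ref{s2} show that every $c$ below the value in (a) is admissible. The same holds in (b): repeat the proof of Theorem \ref{B} with the last assertion of Proposition \ref{weighted}. Part (c) now follows from \eqref{chi}, because $\mathbb E\,e^{(g^2-1)/2}=\infty$. It remains to construct examples for (a), (b) and (d).

Identify $x\in[0,1)^d$ with its sequence of digits $\xi_l\in\{1,\dots,2^d\}$, which record the successive children containing $x$. The digits are independent and uniform. Let $T$ be the shift of this sequence. A one-parameter atomic family amounts to a finite sequence $(\Delta_l)$ in which $\Delta_l$ depends on the first $l$ digits: $\Delta_l$ is the sum of the atoms of generation $l-1$. Then $S^2=\sum\Delta_l^2$. The same description applies with $n$ indices.

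\subsection{The construction}
The sum below stores one symbol in each block of digits. It uses the earlier blocks to predict the current symbol in all $n$ variables at once. The predictions are correct when the symbols form a word of the Reed--Solomon code \cite{RS}.

\begin{lemma}\label{code}
Let $\gamma_1,\dots,\gamma_n>0$. Suppose that for arbitrarily large prime powers $q$, and for each $j$, there are one-parameter sums $f_k^j=\sum_{l=1}^{m_j}\Delta^j_{k,l}$ and disjoint sets $E_k^j\subseteq Q_j$, indexed by $k\in\mathbb F_q$ and determined by the first $m_j$ digits, such that
\begin{equation}\label{gadget}
S(f_k^j)\le1,\qquad|E_k^j|\ge\frac1{16q},\qquad f_k^j\ge\Big(\frac{\log q}{\gamma_j}\Big)^{1/2}\ \text{ on }E_k^j .
\end{equation}
Let $c>(n!\,\gamma_1\cdots\gamma_n)^{1/n}$. Then for a suitable fixed $N$, the integrals in \eqref{main} for the sums \eqref{F} below are unbounded as $q\to\infty$. If the $\Delta^j_{k,l}$ are martingale differences, so are the atoms of \eqref{F}.
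\end{lemma}

\begin{proof}
Since $\binom Nn\sim N^n/n!$, we can fix $N\ge n$ with
\begin{equation}\label{choice}
\beta:=c\,\bigg(\frac1{\gamma_1\cdots\gamma_n}\binom Nn\bigg)^{1/n}>N .
\end{equation}
Let $q\ge nN$ and choose distinct points $z_{j,i}\in\mathbb F_q$, for $1\le j\le n$ and $1\le i\le N$. Let $V$ be the space of polynomials over $\mathbb F_q$ of degree less than $(n-1)N$. An element of $V$ is determined by any $(n-1)N$ of its values.

Put $x_{j,i}=T^{(i-1)m_j}x_j$. The first $m_j$ digits of $x_{j,i}$ form the \emph{$i$-th block} of $x_j$. Its \emph{symbol} $D_{j,i}$ is $k$ if $x_{j,i}\in E_k^j$, and is $0$ if there is no such $k$. Let
\[
\mathcal I=\Big\{\mathbf i\in\{1,\dots,N\}^n:\ \sum_j(i_j-1)\ge(n-1)N\Big\}.
\]
The condition is equivalent to $\sum_j(N-i_j)\le N-n$, so $\#\mathcal I=\binom Nn$. For $\mathbf i\in\mathcal I$, at most one $\pi\in V$ satisfies $\pi(z_{j,i})=D_{j,i}$ for all $j$ and all $i<i_j$. Call it $\pi_{\mathbf i}$, and put $\pi_{\mathbf i}=0$ if there is none. Define
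\begin{equation}\label{F}
F(x)=\sum_{\mathbf i\in\mathcal I}\ \prod_{j=1}^nf^j_{k(\mathbf i,j)}(x_{j,i_j}),\qquad k(\mathbf i,j)=\pi_{\mathbf i}(z_{j,i_j}).
\end{equation}
We assign the term $\prod_j\Delta^j_{k(\mathbf i,j),l_j}(x_{j,i_j})$ to the multi-index $((i_j-1)m_j+l_j)_{j}$. Distinct terms receive distinct multi-indices. In each variable, $\pi_{\mathbf i}$ depends only on blocks before the current one. So these terms define an atomic family, and they inherit cancellation from the $\Delta^j_{k,l}$. Also,
\[
S^2(F)=\sum_{\mathbf i\in\mathcal I}\prod_jS^2\big(f^j_{k(\mathbf i,j)}\big)(x_{j,i_j})\le\binom Nn .
\]

For $\pi\in V$, let $\mathcal E_\pi$ be the set where $x_{j,i}\in E^j_{\pi(z_{j,i})}$ for all $j$ and $i$. These $q^{(n-1)N}$ sets are disjoint, and each has measure at least $(16q)^{-nN}$. On $\mathcal E_\pi$ we have $\pi_{\mathbf i}=\pi$ for every $\mathbf i\in\mathcal I$, and therefore
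\[
F\ge\binom Nn\prod_j\Big(\frac{\log q}{\gamma_j}\Big)^{1/2}.
\]
The integral in \eqref{main} is thus at least $16^{-nN}q^{\beta-N}$. This tends to infinity by \eqref{choice}.
\end{proof}

\subsection{Martingale differences}
The one-parameter input comes from Cram\'er's change of measure.

\begin{lemma}\label{cramer}
Let $\gamma>\Gamma_d$. For all large $\lambda$ there is a finite sum $g$ of martingale differences on $[0,1)^d$ with $S(g)\le1$ and $|\{g\ge\lambda\}|\ge e^{-\gamma\lambda^2}$.
\end{lemma}

\begin{proof}
Choose $(t_i)$ with sum zero for which the left-hand side $Z$ of \eqref{Gamma} exceeds $1$. Define probabilities $p_i=2^{-d}Z^{-1}e^{t_i-t_i^2/(4\gamma)}$, and let $a=\sum p_it_i$ and $b=\sum p_it_i^2>0$. The relative entropy $I=\sum p_i\log(2^dp_i)$ satisfies
\[
0\le I=a-\frac b{4\gamma}-\log Z<a-\frac b{4\gamma}\le\frac{\gamma a^2}b .
\]
In particular $a>0$. Choose $0<a_1<a$ and $b_1>b$ with $I<\gamma a_1^2/b_1$. Let $m=\lceil\lambda^2b_1/a_1^2\rceil$ and $W=mb_1-\max_i t_i^2$, and put
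\[
g=(mb_1)^{-1/2}\sum_{l=1}^mt_{\xi_l}\,\one\Big\{\sum_{l'<l}t_{\xi_{l'}}^2\le W\Big\}.
\]
Then $S(g)\le1$. Moreover $g\ge\lambda$ on the set $Y$ where $\sum_{l\le m}t_{\xi_l}\ge ma_1$ and $\sum_{l\le m}t_{\xi_l}^2\le W$.

Now give the digits the law $(p_i)$, independently. By the law of large numbers, with probability tending to $1$ the digits lie in $Y$ and the density $\prod_{l\le m}2^dp_{\xi_l}$ is at most $e^{m(I+o(1))}$. Hence $|Y|\ge e^{-m(I+o(1))}\ge e^{-\gamma\lambda^2}$ for large $\lambda$.
\end{proof}

\noindent\textbf{Proof of (a) and (b):}
Let $c>(n!\prod\Gamma_{d_j})^{1/n}$, and choose $\gamma_j>\Gamma_{d_j}$ with $c>(n!\prod\gamma_j)^{1/n}$. Fix $j$ and a large prime $q$. Take $g$ from Lemma \ref{cramer} with $\gamma=\gamma_j$ and $\lambda^2=(\log q)/\gamma_j$.

For $m$ large, $g$ depends on the first $m$ digits, and some set $E\subseteq\{g\ge\lambda\}$ determined by those digits has $1/q\le|E|\le2/q$. For $k\in\{0,\dots,q-1\}$, put
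\[
f_k^j=g\circ T^{km},\qquad E_k^j=\{x:\ T^{km}x\in E,\ \ T^{k'm}x\notin E\text{ for }0\le k'<q,\ k'\ne k\}.
\]
Then $|E_k^j|\ge q^{-1}(1-2/q)^q\ge1/(16q)$, so \eqref{gadget} holds with $m_j=qm$. Lemma \ref{code} proves (a).

For (b), take the examples just built on $[0,1)^n$ and regard them as functions of the first coordinate of each $x_j$. Then $|\fa_R|$ is constant on $R$, so $\widetilde S(F)=S(F)$. \qed

\subsection{Atoms without cancellation}\label{positive}
Fix integers $\kappa,m\ge1$. Call the binary digits in positions $\kappa,2\kappa,\dots,m\kappa$ \emph{marked}. For $k\in\{0,1\}^m$, let $E_k\subseteq[0,1)$ be the set of points whose marked digits spell $k$. Let $\mathcal S_k$ be the collection of dyadic intervals of generations $0,\dots,m\kappa-1$ that meet $E_k$, and put
\[
f_k=(m\kappa)^{-1/2}\sum_{P\in\mathcal S_k}\one_P .
\]
Then $S(f_k)\le1$, $|E_k|=2^{-m}$, and $f_k=\sqrt{m\kappa}$ on $E_k$. Each marked digit halves the measure covered by a generation of $\mathcal S_k$, so
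\begin{equation}\label{pack}
\sum_{P\in\mathcal S_k\cap\D(R)}|P|\le2\kappa|R|\qquad\text{for every dyadic interval }R .
\end{equation}

\noindent\textbf{Proof of (d):}
Take $q=2^m$, and $\kappa=\kappa_j$ in the $j$-th variable. Then \eqref{gadget} holds with $\gamma_j^\circ$. Lemma \ref{code} gives families of nonnegative atoms along which \eqref{main} fails, with $N$ fixed and $m\to\infty$.

Consider a $j$-section and an interval $R$. Let $\nu_i(x_j)$ count the intervals of $\D(R)$ that belong to the generations of block $i$, contain $x_j$, and carry a nonzero atom of the section. Put $\nu=\sum_i\nu_i$. By the Cauchy--Schwarz inequality, $|F_\G|\le\sqrt\nu\,S_\G$ for $\G\subseteq\D(R)$.

Condition on $x_j\in R$ and on the blocks of $x_j$ before the $i$-th. This fixes the predictions $k(\mathbf i,j)$ with $i_j=i$, of which there are at most $N^{n-1}$. If $\nu_i>\kappa_j(l+1)$, then the first $l$ marked digits of the block that are still free must agree with one of these predictions. This has conditional probability at most $N^{n-1}2^{-l}$.

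For $\gamma_j<\gamma_j^\circ$, the conditional expectation of $e^{\gamma_j\nu_i}$ is therefore at most some $A_1=A_1(n,N,\kappa_j,\gamma_j)$. Hence $\av{e^{\gamma_j\nu}}_R\le A_1^N$. Markov's inequality gives $\mathsf G(\gamma_j,A_1^N)$, uniformly in $m$. \qed

\section{Applications: proofs of Propositions \ref{order} and \ref{Lp}}\label{s6}

\noindent\textbf{Proof of Proposition \ref{order}:}
The first assertion follows from Remark \ref{compare} and Theorems \ref{A} and \ref{B}. Since $n/e\le(n!)^{1/n}\le n$, it gives the lower bound for the critical constant.

Martingale differences satisfy \textsf{(P3)}, so Theorem \ref{C}(a) gives the upper bound $n\Gamma_d\le2n\theta$. This suffices if $C_2^2<8$. Otherwise let $\kappa=\lfloor C_2^2/8\rfloor$. Take the $n$-fold tensor product of the family defining $f_0$ in Section \ref{positive}, placed in the first coordinate of each factor. By \eqref{pack} and \eqref{carleson}, it satisfies \textsf{(P3)}. Its square function is at most $1$, and its sum equals $(m\kappa)^{n/2}$ on a set of measure $2^{-mn}$. Letting $m\to\infty$ gives the upper bound $(n\log2)/\kappa\le16n/C_2^2$. \qed

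\medskip
\noindent\textbf{Proof of Proposition \ref{Lp}:}
First let $n=1$, and let $v\ge1$ satisfy $Mv\le Bv$. Put $\delta=\theta/(2B)$. We recall the reverse H\"older argument of \cite{LOP}. Let $M_P$ be the maximal operator over $\D(P)$. For $t\ge\av v_P$, \eqref{theta} gives $\int_{\{M_Pv>t\}}v\dd\mu\le\theta^{-1}t\,\mu\{M_Pv>t\}$. Therefore
\[
\big\langle(M_Pv)^\delta v\big\rangle_P\le\av v_P^{1+\delta}+\frac\delta\theta\big\langle(M_Pv)^{1+\delta}\big\rangle_P\le\av v_P^{1+\delta}+\frac12\big\langle(M_Pv)^\delta v\big\rangle_P .
\]
So $w=v^{1+\delta}$ satisfies $\av w_P\le2\av v_P^{1+\delta}$ and $Mw\le2B^2w$.

Apply Lemma \ref{L2} to $w$, with $\varepsilon=1$, $\varphi(t)=e^{\beta t}$ and $\beta=\delta/(1+\delta)$. Here $L\le C(1+\log B)$, so $\beta L\le C$ and $\Phi(t+3L)\le CB\varphi(t)$. Also $w/\varphi(\log w)=v$ and $w_P^+/\varphi(\log w_P^+)\le2v_P^+$. We obtain
\[
\int F^2v\dd\mu\le CB\gamma_1^{-1}\int S^2(F)v\dd\mu .
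\]
By homogeneity, this holds for all $v>0$ with $Mv\le Bv$.

For general $n$, apply this to the sections in turn. If $\mathcal Mv\le Bv$, we get
\[
\int F^2v\dd\mu\le(CB)^n(\gamma_1\cdots\gamma_n)^{-1}\int S^2(F)v\dd\mu .
\]
For $p=2$, take $v=1$. For $p>2$, let $r=(p/2)'$ and $B=np$. Given $g>0$ with $\|g\|_r=1$, take $v=\sum_{k\ge0}B^{-k}\mathcal M^kg$, as in \cite{FP}. Then $v\ge g$, $\mathcal Mv\le Bv$ and $\|v\|_r\le2$. H\"older's inequality and duality finish the proof. \qed

\section{Appendix: almost orthogonality in \texorpdfstring{$L^2(Q)$}{L2(Q)} is not sufficient}

One might hope to replace the conditions on sections by the single Bessel inequality
\begin{equation}\label{bessel}
\Big\|\sum_R\lambda_R\fa_R\Big\|_{L^2(Q)}^2\le C\sum_R\lambda_R^2\|\fa_R\|_{L^2(Q)}^2\qquad\text{for all real }\lambda_R .
\end{equation}
We show that even the power $2/n$ is then lost.

Let $n=2$, and let $\mathcal S_0$ and $E_0$ be as in Section \ref{positive}, with $\kappa=m$. Let $I_k=[0,2^{-k})$, and let $h_J$ be the Haar function of $J$ with values $\pm1$. For $0\le k<m$ and $J\in\mathcal S_0$, put
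\[
\fa_{I_k\times J}=m^{-3/2}\,\one_{I_{k+1}}\otimes\one_J+m^{-1}\,\one_{I_k\setminus I_{k+1}}\otimes h_J .
\]
The second summands are mutually orthogonal, with squared norms $m^{-2}|I_{k+1}||J|\le\|\fa_{I_k\times J}\|_2^2$. For the first summands, we use \eqref{carleson} in each variable, together with \eqref{pack}:
\[
\Big\|\sum\lambda_{k,J}\,m^{-3/2}\one_{I_{k+1}}\otimes\one_J\Big\|_2^2\le64\,m^{-2}\sum\lambda_{k,J}^2|I_{k+1}||J| .
\]
Hence \eqref{bessel} holds with $C=81$. Moreover $S^2(F)\le2$, while $F=m^{3/2}$ on $I_m\times E_0$, a set of measure $4^{-m}$. So $\int\exp(c|F|^\beta)$ is unbounded in $m$ for every $c>0$ and every $\beta>2/3$. In particular, \eqref{main} fails for every $c>0$.

\end{document}
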